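\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}
\title[Completions of manifolds with boundary]{Completions of manifolds with boundary:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{manifold, end, completion, h-cobordism, Whitehead torsion}

\begin{abstract}
A manifold is completable if it can be obtained from a compact manifold by
deleting a closed subset of the boundary. Extending theorems of Siebenmann
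\cite{Sie65} and O'Brien \cite{Obr83}, Gu and Guilbault \cite{GuGu20} showed
that in dimensions $m\geq6$ completability is equivalent to four conditions at
infinity. Their proof improves a compact exhaustion until the regions between
its successive terms are products.

We give a shorter proof that leaves those regions alone. An h-cobordism is
attached to each term of the exhaustion. The resulting compact manifolds turn
out to be homeomorphic to one another, and any one of them is a completion.
The only deep results quoted are Siebenmann's relative collaring theorem and
the standard theory of h-cobordisms, both of which the original proof also
requires.
\end{abstract}
\maketitle

\section{Introduction}

Our subject is the problem of recognizing a compact manifold from which part of
the boundary is missing. For open manifolds of dimension at least $6$, it was
solved in Siebenmann's thesis \cite{Sie65}. The thesis also has a relative
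version, which allows a noncompact boundary provided that boundary is the
interior of a compact manifold. O'Brien \cite{Obr83} removed this proviso for
$1$-ended manifolds with $1$-ended boundary. The general case, where the
missing set is an arbitrary compactum and there may be uncountably many ends,
is due to Gu and Guilbault \cite{GuGu20}. Our aim is to shorten the path from
Siebenmann's theorem to theirs.

\subsection{The Manifold Completion Theorem}

A \emph{completion} of a manifold $M$ is a compact manifold $\widehat{M}$ such
that $M\approx\widehat{M}\setminus Z$ for some compact set
$Z\subseteq\partial\widehat{M}$. The terms used in the next statement are
defined in \S\ref{S:conditions}.

\begin{theorem}[Gu--Guilbault]\label{T:main}
Let $M$ be a manifold of dimension $m\geq6$. The following four conditions,
taken together, are necessary and sufficient for $M$ to have a completion:
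\begin{enumerate}[(a)]
\item inward tameness;
\item peripheral $\pi_1$-stability at infinity;
\item vanishing of the finiteness obstruction
$\sigma_\infty(M)\in\varprojlim\widetilde{K}_0(\pi_1(N))$;
\item vanishing of the torsion obstruction
$\tau_\infty(M)\in{\varprojlim}^1\Wh(\pi_1(N))$.
\end{enumerate}
The limits run over the clean neighborhoods of infinity $N$ in $M$.
\end{theorem}

Here is the idea of our proof of sufficiency. Siebenmann's theorem yields an
exhaustion $C_1\subseteq C_2\subseteq\cdots$ whose closed complements $N_i$
become open collars when $\partial M$ is deleted. Call a \emph{compact}
manifold with the analogous property a cap. Caps are the same thing as
h-cobordisms, so they are classified by torsion. The key observation is that
\emph{replacing $N_{i+1}$ by a cap turns $N_i$ into a cap}, simply because the
replacement does not change the interior. Condition (d) lets us choose the
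torsions of the caps consistently, and then all of the capped-off $C_i$ are
homeomorphic to one compact manifold. The homeomorphisms, suitably stretched,
fit together to embed $M$ in it.

\begin{remark}
The argument compares with earlier work as follows.
\begin{enumerate}
\item In \cite{GuGu20}, the regions $W_i=\overline{N_i\setminus N_{i+1}}$ are
first shown to be h-cobordisms, using Epstein's work on degree \cite{Eps66},
Poincar\'{e} duality in universal covers, and the Hurewicz theorem. They are
then recut into s-cobordisms, by combining a procedure of Chapman and
Siebenmann \cite{ChSi76} with a splitting theorem from \cite{Obr83}. Finally,
a lemma of Tucker \cite{Tuc74} produces the completion. These three stages are
replaced here by Lemma \ref{L:cap} and Proposition \ref{P:cap}, which are
proved in full. No result of \cite{GuGu20} or \cite{Obr83} is assumed.

\item The idea of applying Siebenmann's relative theorem after deleting part
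of $\partial M$ comes from \cite{Obr83} and \cite{GuGu20}, and the conclusion
of Proposition \ref{P:inner} is a step in \cite{GuGu20}. It is reached there by
going inside Siebenmann's proof, whereas we use only his statement. The easy
proof of necessity is essentially the one in \cite{GuGu20}.

\item Lemma \ref{L:cap} is a relative form of the familiar argument by which
the boundaries for an open manifold are classified \cite{Sie65}. Our final
limit argument is in the spirit of \cite{Bro61} and \cite{Tuc74}. A related
point of view, for manifolds without boundary, appears in recent work of Mezher
\cite{Mez26}, who detects interiors of compact manifolds from the sequence of
cobordisms in an exhaustion.
\end{enumerate}
\end{remark}

\subsection{Outline of this paper}

Notation is set in \S\ref{S:conventions}, and the four conditions are recalled
in \S\ref{S:conditions}. In \S\ref{S:caps} we state the two classical theorems
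on which we rely and identify caps with h-cobordisms. The two implications of
Theorem \ref{T:main} occupy \S\ref{S:necessity} and \S\ref{S:sufficiency}.

\section{Conventions and notation}\label{S:conventions}

As in \cite{GuGu20}, we work in the piecewise-linear category, and manifolds
may have boundary. We write $\inter$ for manifold interior, and $\Int$ and
$\Fr$ for point-set interior and frontier. The $m$-manifold $M$ is taken to be
connected and noncompact. This loses nothing: the compact case is trivial, and
a manifold that is completable or inward tame has finitely many components,
which can be treated separately.

A codimension $0$ submanifold $Q\subseteq M$ is \emph{clean} if it is a closed
subset whose frontier is a bicollared $(m-1)$-manifold meeting $\partial M$
exactly in $\partial(\Fr Q)$. We put $\partial_MQ=Q\cap\partial M$, so that
$\partial Q=\Fr Q\cup\partial_MQ$. A \emph{neighborhood of infinity} is a set
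whose complement has compact closure. A clean one is a
\emph{$0$-neighborhood} if each of its components is noncompact and has
connected frontier. A sequence $\{N_i\}$ of neighborhoods of infinity is
\emph{cofinal} if $N_{i+1}\subseteq\Int N_i$ for all $i$ and each compact set
misses some $N_i$.

Pushing inward along a boundary collar deforms any manifold $H$ instantly into
its interior. Consequently
\begin{equation}\label{E:delete}
H\setminus S\hookrightarrow H\text{ is a homotopy equivalence for every }
S\subseteq\partial H.
\end{equation}

\section{The four conditions at infinity}\label{S:conditions}

\subsection{Peripheral $\pi_1$-stability}

An inverse sequence of groups is \emph{stable} if it is pro-isomorphic to a
sequence of isomorphisms. This property passes to subsequences. Condition (b)
asks for arbitrarily small $0$-neighborhoods of infinity $N$ in $M$ with the
following property. Each component $Q$ of $N$ has a cofinal sequence $\{V_k\}$
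of clean neighborhoods of infinity such that the sets $\partial_MQ\cup V_k$ are
connected and
\begin{equation}\label{E:peripheral}
\pi_1(\partial_MQ\cup V_1)\leftarrow\pi_1(\partial_MQ\cup V_2)\leftarrow
\pi_1(\partial_MQ\cup V_3)\leftarrow\cdots
\end{equation}
is stable. Base points are taken along a ray $r$ in $\inter Q$ with
$r([k,\infty))\subseteq V_k$.

\subsection{Inward tameness and the $\sigma_\infty$-obstruction}

Condition (a) says that the clean neighborhoods of infinity in $M$ are finitely
dominated, and $\sigma_\infty(M)$ is the family of their Wall obstructions
\cite{Wal65}. So (a) and (c) together say that
\begin{equation}\label{E:finite}
\text{every clean neighborhood of infinity in $M$ has finite homotopy type.}
\end{equation}
It is enough to test (a) or \eqref{E:finite} on a cofinal sequence, since a
larger clean neighborhood is built from a smaller one by attaching finitely
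many cells.

\subsection{The $\tau_\infty$-obstruction}\label{S:tau}

For a space $Y$, let $\Wh(Y)$ be the direct sum of the Whitehead groups of the
fundamental groups of its components. A clean neighborhood of infinity $N$ is a
\emph{homotopy collar} if $\Fr N\hookrightarrow N$ is a homotopy equivalence.
The invariant $\tau_\infty$ was introduced in \cite{ChSi76}. As in
\cite{GuGu20}, it is needed only when $M$ has a cofinal sequence $\{N_i\}$ of
homotopy collars, and in both halves of the proof such a sequence will be at
hand. Put
\[
C_i=\overline{M\setminus N_i},\qquad F_i=\Fr N_i,\qquad
W_i=\overline{N_i\setminus N_{i+1}}.
\]
Since $N_{i+1}$ deformation retracts to $F_{i+1}$, both inclusions
$F_i\subseteq W_i\subseteq N_i$ are homotopy equivalences. We use them to
identify the three Whitehead groups. Let $\tau_i=\tau(W_i,F_i)\in\Wh(N_i)$, and
let $\lambda:\Wh(N_{i+1})\to\Wh(N_i)$ be induced by inclusion. Then
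$\tau_\infty(M)$ is the class of $(\tau_i)$ in ${\varprojlim}^1\Wh(N_i)$. By the
definition of ${\varprojlim}^1$, condition (d) means that there are
$x_i\in\Wh(N_i)$ with
\begin{equation}\label{E:system}
x_i=\tau_i+\lambda(x_{i+1})\qquad\text{for all }i.
\end{equation}

We need one formula. If a compact polyhedron $H$ deformation retracts to
$F_{i+1}$, then $W_i\cup_{F_{i+1}}H$ deformation retracts to $F_i$, and the
composition and excision rules for torsion \cite[\S20]{Coh73} give
\begin{equation}\label{E:sum}
\tau(W_i\cup_{F_{i+1}}H,\,F_i)=\tau_i+\lambda\bigl(\tau(H,F_{i+1})\bigr).
\end{equation}
This also shows why (d) is independent of $\{N_i\}$. Passing to a subsequence
merely eliminates the omitted unknowns from \eqref{E:system}, and any two
cofinal sequences have subsequences that interlace.

\section{A review of collars and h-cobordisms, and the notion of a cap}
\label{S:caps}

The first quoted result is Siebenmann's Relativized Main Theorem
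\cite[Th.~10.1]{Sie65}. The thesis is written for smooth manifolds; we use its
PL form, as does \cite{GuGu20}.

\begin{theorem}[Siebenmann]\label{T:Sieb}
Let $X$ be an $m$-manifold, $m\geq6$, whose boundary is the interior of a
compact (possibly empty) manifold. Suppose that $X$ has finitely many ends,
each with stable fundamental group, and that $X$ has arbitrarily small clean
neighborhoods of infinity of finite homotopy type. Then $X$ has a clean
neighborhood of infinity $V$ with
$(V,\Fr V)\approx(\Fr V\times[0,\infty),\Fr V\times\{0\})$.
\end{theorem}

In Siebenmann's language, each end of $X$ is tame and has zero obstruction, and
$V$ is a union of disjoint collars, one for each end.

Now let $F$ be a compact $(m-1)$-manifold. An \emph{h-cobordism on $F$} is a
compact $m$-manifold $H$ with $F\subseteq\partial H$ such that the inclusions
of $F$ and of $B=\partial H\setminus\inter F$ into $H$ are homotopy
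equivalences. Regarding a collar of $\partial B$ in $B$ as the side of $H$, and
the rest of $B$ as its far end, one recovers the usual relative h-cobordism
with product side. The second quoted result collects the standard facts about
these objects, applied to one component of $F$ at a time. See
\cite[Ch.~XII]{Hud69} and \cite[Chs.~6--7]{RoSa82}, and for the original
arguments \cite{Sta65} and \cite[\S11]{Mil66}.

\begin{theorem}\label{T:hcob}
Let $F$ be a compact $(m-1)$-manifold, $m\geq6$.
\begin{enumerate}
\item Every element of $\Wh(F)$ is the torsion $\tau(H,F)$ of an h-cobordism on
$F$.
\item Two h-cobordisms on $F$ with the same torsion are homeomorphic rel $F$.
\item Every h-cobordism on $F$ satisfies
$H\setminus B\approx\inter F\times[0,\infty)$ rel $\inter F$.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (2) and (3) follow formally from (1) and the relative s-cobordism
theorem, whether or not $\partial F$ is empty. Attach to the far end of $H$ an
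h-cobordism $H^-$ that cancels its torsion. Then $HH^-$ is a product, and so is
$H^-H'$ whenever $H'$ has the same torsion as $H$. Hence
$H'\approx HH^-H'\approx H$, and (3) comes from bracketing
$HH^-HH^-\cdots$ in two ways.
\end{remark}

Property (3) makes sense for noncompact $H$ as well, and we give it a name.

\begin{definition}
Let $H$ be an $m$-manifold and $F\subseteq\partial H$ a compact
$(m-1)$-submanifold. Write $H^\circ=\inter H\cup\inter F$. We call $H$ an
\emph{inner collar on $F$} if there is a homeomorphism
$H^\circ\to\inter F\times[0,\infty)$ sending each $y\in\inter F$ to $(y,0)$. A
compact inner collar is a \emph{cap}.
\end{definition}

By \eqref{E:delete}, $F\hookrightarrow H$ is a homotopy equivalence for every
inner collar. For a clean neighborhood of infinity $N\subseteq M$ we always
take $F=\Fr N$, so that $N^\circ=N\setminus\partial M$. In particular, if $N$
is an inner collar then it is a homotopy collar.

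Theorem \ref{T:hcob}(3) says that h-cobordisms are caps. The converse is
elementary.

\begin{lemma}\label{L:cap}
Every cap on $F$ is an h-cobordism on $F$.
\end{lemma}

\begin{proof}
Let $H$ be a cap and $B=\partial H\setminus\inter F$. We must show that
$B\hookrightarrow H$ is a homotopy equivalence. Identify $H^\circ=H\setminus B$
with $\inter F\times[0,\infty)$, and let $R$ be a regular neighborhood of $B$ in
$H$. The compact set $\overline{H\setminus R}$ lies in $L\times[0,t]$ for some
compact $L\subseteq\inter F$ and some $t$. With $U=H\setminus(L\times[0,t])$ we
have
\[
B\subseteq U\subseteq R\subseteq H.
\]
Sliding up the lines $\{y\}\times[0,\infty)$ deformation retracts both
$U\setminus B$ and $H\setminus B$ onto $\inter F\times[t+1,\infty)$. So
$U\hookrightarrow H$ is a homotopy equivalence, by \eqref{E:delete}. Since
$B\hookrightarrow R$ is one too, $U\hookrightarrow R$ has both a left and a
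right homotopy inverse. All three inclusions are therefore homotopy
equivalences.
\end{proof}

\section{Proof of the Manifold Completion Theorem: necessity}\label{S:necessity}

Let $M=\widehat{M}\setminus Z$, and fix a collar
$\partial\widehat{M}\times[0,2]$ on
$\partial\widehat{M}=\partial\widehat{M}\times\{0\}$. Write $Z=\bigcap G_i$,
where the $G_i$ are compact codimension $0$ submanifolds of
$\partial\widehat{M}$, $G_{i+1}\subseteq\inter G_i$, and every component of
$G_i$ meets $Z$. Put $\widehat{N}_i=G_i\times[0,1/i]$ and
$N_i=\widehat{N}_i\setminus Z$. The $N_i$ form a cofinal sequence of
$0$-neighborhoods of infinity, with frontiers
\[
F_i=(G_i\times\{1/i\})\cup(\partial G_i\times[0,1/i]).
\]
Both $F_i$ and $N_i$ include into $\widehat{N}_i$ by homotopy equivalences, so
$N_i$ is a homotopy collar. This gives \eqref{E:finite}, hence (a) and (c).
Since $\widehat{N}_i=W_i\cup\widehat{N}_{i+1}$, formula \eqref{E:sum} shows that
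$x_i=\tau(\widehat{N}_i,F_i)$ solves \eqref{E:system}. This gives (d).

For (b), consider a component $Q=(G\times[0,1/i])\setminus Z$ of $N_i$, where
$G$ is a component of $G_i$. For $k>i$ let $V_k=Q\cap N_k$. Then
$\partial_MQ\cup V_k=T_k\setminus Z$, where
\[
T_k=(G\times\{0\})\cup\bigl((G\cap G_k)\times[0,1/k]\bigr).
\]
Choose a continuous $\rho:G\to[0,1/k]$ that is positive on $G\cap Z$ and zero
off $G_k$. The homotopy $(y,u)\mapsto(y,\max\{u,t\rho(y)\})$, $0\leq t\leq1$,
moves $T_k$ instantly off $Z$, so $T_k\setminus Z\hookrightarrow T_k$ is a
homotopy equivalence. Each $T_k$ deformation retracts to $G\times\{0\}$. The
sets $\partial_MQ\cup V_k$ are therefore connected, and all maps in
\eqref{E:peripheral} are isomorphisms. \qed

\section{Proof of the Manifold Completion Theorem: sufficiency}
\label{S:sufficiency}

Assume $m\geq6$. Sufficiency is the combination of the next two propositions.

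\begin{proposition}\label{P:inner}
If $M$ satisfies (a), (b) and (c), then it has arbitrarily small clean
neighborhoods of infinity that are inner collars.
\end{proposition}

\begin{proof}
Given a compact set $K\subseteq M$, choose $N$ as in condition (b) and disjoint
from $K$. Put $A=\partial_MN$. We verify the hypotheses of Theorem
\ref{T:Sieb} for the open subset $X=M\setminus A$ of $M$. Its boundary is the
interior of the compact manifold $\partial_M(\overline{M\setminus N})$.

Let $Y_k$ be the union, over the components $Q$ of $N$, of the connected sets
$\partial_MQ\cup V_k$ in \eqref{E:peripheral}. Each compact subset of $X$
misses $Y_k$ for large $k$. So, after passing to a subsequence, we may assume
that $Y_k$ misses the $k$th term $L_k$ of a fixed compact exhaustion of $X$.
Inductively choose regular neighborhoods $U_k$ of $Y_k$ in $M$ with
$U_k\cap L_k=\varnothing$ and $U_{k+1}\subseteq\Int U_k$. Each $U_k$ is a clean
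neighborhood of infinity in $M$ with $A\subseteq\Int U_k$, so the sets
$U_k\setminus A$ form a cofinal sequence of clean neighborhoods of infinity in
$X$. The inclusions
\[
Y_k\hookrightarrow U_k\hookleftarrow U_k\setminus A
\]
are homotopy equivalences, the second by \eqref{E:delete}. Hence $X$ has one
end for each $Q$, and the fundamental group of that end is represented by a
subsequence of \eqref{E:peripheral}, so it is stable. Also, $U_k\setminus A$
has finite homotopy type, because $U_k$ does by \eqref{E:finite}.

Theorem \ref{T:Sieb} now provides a clean neighborhood of infinity
$V\approx F\times[0,\infty)$ in $X$, with frontier $F$. Passing to a subcollar,
we may assume that $V$ misses $K$. The closure of $X\setminus V$ in $X$ is a
compact clean submanifold of $X$, hence of $M$. Its closed complement in $M$ is
$V\cup A$, which is thus a clean neighborhood of infinity with frontier $F$.
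This neighborhood misses $K$, and
\[
(V\cup A)^\circ=V\setminus\partial X\approx\inter F\times[0,\infty).\qedhere
\]
\end{proof}

\begin{proposition}\label{P:cap}
Suppose $M$ has a cofinal sequence $\{N_i\}$ of clean neighborhoods of infinity
that are inner collars. If $\tau_\infty(M)=0$, then $M$ has a completion.
\end{proposition}

\begin{proof}
Use the notation of \S\ref{S:tau}, and let $(x_i)$ be a solution of
\eqref{E:system}. By parts (1) and (3) of Theorem \ref{T:hcob}, there is a cap
$H_i$ on $F_i$ with torsion $x_i$. Form the compact manifolds
\[
P_i=C_i\cup_{F_i}H_i.
\]
We will show that $P_1$ is a completion of $M$.\medskip

\noindent\textsc{Claim 1.} \emph{There is a homeomorphism $g_i:P_{i+1}\to P_i$
that is the identity on $C_i$.}\medskip

Let $E_i=W_i\cup_{F_{i+1}}H_{i+1}$, so that $P_{i+1}=C_i\cup_{F_i}E_i$. Taking
$F_i$ as the base of $E_i$, we have
\[
E_i^\circ=(W_i\setminus\partial M)\cup_{\inter F_{i+1}}H_{i+1}^\circ,\qquad
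N_i^\circ=(W_i\setminus\partial M)\cup_{\inter F_{i+1}}N_{i+1}^\circ.
\]
Both $H_{i+1}^\circ$ and $N_{i+1}^\circ$ are copies of
$\inter F_{i+1}\times[0,\infty)$, attached in the same way. So
$E_i^\circ\approx N_i^\circ$ rel $\inter F_i$, and since $N_i$ is an inner
collar, $E_i$ is a cap on $F_i$. By \eqref{E:sum} and \eqref{E:system}, its
torsion is $\tau_i+\lambda(x_{i+1})=x_i$. Lemma \ref{L:cap} and Theorem
\ref{T:hcob}(2) give a homeomorphism $E_i\to H_i$ rel $F_i$. Extend it by the
identity on $C_i$.\medskip

\noindent\textsc{Claim 2.} \emph{For each compact $L\subseteq\inter P_{i+1}$
there is a homeomorphism $s$ of $P_{i+1}$, equal to the identity on $C_i$, with
$s(C_{i+1})\supseteq L$.}\medskip

Join the product structure on $H_{i+1}^\circ$ to an open collar on $F_{i+1}$ in
$C_{i+1}$ that misses $C_i$. This gives an open subset
$O=\inter F_{i+1}\times\mathbb{R}$ of $P_{i+1}\setminus C_i$ that meets
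$C_{i+1}$ in $\inter F_{i+1}\times(-\infty,0]$. The compact set $L\cap H_{i+1}$
lies in $H_{i+1}^\circ$, hence below the graph of a compactly supported PL
function $\varphi:\inter F_{i+1}\to[0,\infty)$. On $O$ put
\[
s(y,u)=\bigl(y,\ u+\max\{0,\ \varphi(y)-|u|/2\}\bigr).
\]
This is a compactly supported homeomorphism of $O$ that carries
$\{y\}\times(-\infty,0]$ onto $\{y\}\times(-\infty,\varphi(y)]$. Its extension
by the identity proves the claim.\medskip

Write $\inter P_1$ as a union of compact sets $K_1,K_2,\dots$. Define
homeomorphisms $f_i:P_i\to P_1$ by
\[
f_1=\operatorname{id},\qquad f_{i+1}=f_i\,g_i\,s_i,
\]
where $s_i$ is given by Claim 2 for $L=(f_ig_i)^{-1}(K_i)$. Then $f_{i+1}$
agrees with $f_i$ on $C_i$, and $f_{i+1}(C_{i+1})\supseteq K_i$. The
restrictions $f_i|C_i$ therefore define an injection $e:M\to P_1$ whose image
contains $\inter P_1$. The sets $C_i\setminus F_i$ cover $M$, and each is open
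in both $M$ and $P_i$, so $e$ is an open embedding. Thus $Z=P_1\setminus e(M)$
is a compact subset of $\partial P_1$, and $M\approx P_1\setminus Z$.
\end{proof}

\end{document}
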